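\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\bl}{\bar\lambda}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ee}{\mathfrak e}
\newcommand{\Err}{\mathsf E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\KG}{KG}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\av}{av}
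\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\ed}{edge}

\title{Two sharp thresholds for weighted intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Give each intersecting family $\cF\subseteq\binom{[n]}k$ the weight $\lambda^{|\cF|}$. For all $2k<n\le k^{2-\eps}$ we locate two transitions of the resulting random family. At the first, one element becomes more popular than the others. At the second, the family becomes trivial; there we obtain a Poisson law and an asymptotic formula for the total weight. The two thresholds are $\lambda\sim e/k$ and $\lambda\sim3$ for $n=2k+1$, and $\lambda\sim2e/k^2$ and $\lambda\sim(4\ln2)/k$ for $n=2k+2$. For $n$ close to $2k$ we also expand the total weight to every order. This extends Li's enumeration of intersecting families, which is the case $\lambda=1$, $n\le2k+2$, and determines the fugacity thresholds asked for in that paper. The proof combines an entropy identity for random exposure, a sharp spectral inequality, and the cluster expansion.
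\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
The Kneser graph $G=\KG(n,k)$ joins two members of $V=\binom{[n]}k$ when they are disjoint. Its independent sets are the \emph{intersecting families}. Such a family is \emph{trivial} if it lies in one of the \emph{full stars} $\cS_i=\{F\in V:i\in F\}$. By the theorem of Erd\H os, Ko and Rado~\cite{EKR}, no intersecting family is larger than a full star when $n\ge2k$.

The problem of counting intersecting families was taken up by Balogh, Das, Delcourt, Liu and Sharifzadeh~\cite{BDDLS}. Almost all of them were shown to be trivial for $n\ge2k+C\sqrt{k\ln k}$ in~\cite{BDLST,FK}, for $n\ge2k+100\ln k$ by Balogh, Garcia, Li and Wagner~\cite{BGLW}, and for $n\ge2k+3$ by Yang~\cite{Yang}. Li~\cite{Li} settled the last two cases. The count is $(n+o(1))2^{\binom{n-1}{k-1}}$ for $n=2k+2$, whereas for $n=2k+1$ it is
\begin{equation}\label{eq:Li}
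 n2^{\binom{2k}{k-1}}\exp\left(\binom{2k}k2^{-k}+\frac12\binom{2k}k(k^2-2)2^{-2k}+O(k^{17}2^{-k})\right).
\end{equation}

Li then asked about the hard-core model on $G$. For a \emph{fugacity} $\lambda>0$, let
\[
 Z=\sum_{\cF\text{ intersecting}}\lambda^{|\cF|},
\]
and let $\cX$ be the random family with $\Pr(\cX=\cF)=\lambda^{|\cF|}/Z$. The questions in~\cite[Section~7]{Li} are: for which $\lambda$ is $Z=(n+o(1))(1+\lambda)^{\binom{n-1}{k-1}}$, with $\cX$ typically trivial, and where do the other changes of structure occur? For $n=2k+2$, the range $\lambda\ge(\log k)^C/k$ was suggested there as sufficient for triviality.

Similar questions have been studied for bipartite graphs. On the hypercube of degree $D$, there is no long-range order below $\lambda\sim e/D$, by Weitz's theorem~\cite{Weitz}. Hadas and Peled~\cite{HP} proved order for $\lambda\ge C\ln D/D$, improving on~\cite{Galvin,JMP}. In a Kneser graph there are $n$ competing phases, and when $n-2k$ is small they are only slightly better than many other configurations.

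\subsection{Main results}
Write $n=2k+r$ and
\[
 M=\binom{n-1}{k-1},\quad N=\binom{n-1}k,\quad D=\binom{n-k}k,\quad d=\binom{n-k-1}{k-1},\quad \theta=\frac dD=\frac k{n-k}.
\]
So $G$ is $D$-regular, and each of the $N$ vertices outside a full star has $d$ neighbors in it. The \emph{diversity} of a family is $\dv(\cF)=\min_i|\cF\setminus\cS_i|$. Throughout, $\eps\in(0,1/10]$ is fixed, $k\to\infty$, and
\[
 2k<n\le k^{2-\eps}.
\]
Our first result finds the threshold for triviality.

\begin{theorem}\label{thm:trivial}
Let $\lambda\ge1/D$ and $\nu=N\lambda(1+\lambda)^{-d}$. Then
\[
 \Pr(\cX\text{ is trivial})=e^{-\nu}+o(1).
\]
If $\nu\le k^5$, then $Z=n(1+\lambda)^M\exp(\nu+O(k^{-10}))$. If $\nu\to\nu_0<\infty$, then $\dv(\cX)$ converges in distribution to a Poisson variable of mean $\nu_0$. In particular, $Z=(n+o(1))(1+\lambda)^M$ if and only if $n\nu\to0$.
\end{theorem}

The threshold is thus $\lambda\sim3$ for $r=1$, and $\lambda\sim(2\ln2)\,r!\,k^{1-r}$ for fixed $r\ge2$. The exponent $2$ in the range of $n$ cannot be increased. Indeed, if $n/k^2\to\infty$ and $\lambda=1/D$, then $\nu\to1$. But $\lambda|V|\to1$ and two random $k$-sets are almost surely disjoint, so $|\cX|\le1$ with high probability.

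When $n$ is close to $2k$ we can go well below this threshold. The terms $L_m$ below are finite sums, defined in Section~\ref{sec:polymers}.

\begin{theorem}\label{thm:expansion}
Fix $j\ge2$. If $r\le\sqrt k$ and $d\ln(1+\lambda)\ge\eps k$, then
\[
 Z=n(1+\lambda)^M\exp\Bigl(L_1+\dots+L_{j-1}+O\bigl(N(1+\lambda)^{-(j-o(1))d}+\exp(-e^{k/5})\bigr)\Bigr).
\]
Here $L_1=\nu$, and $L_2=\frac N2\lambda^2(\lambda k^2-2)(1+\lambda)^{-2k}$ when $r=1$.

Suppose also that $r=1$, $\lambda$ is fixed and $(1+\lambda)^j>4$. Join two sets if they share $k-1$ elements. Then with high probability there is an $i$ such that every component of $\cX\setminus\cS_i$ has fewer than $j$ members.
\end{theorem}

For $\lambda=1$ and $j=3$ this gives Li's structure theorem, and~\eqref{eq:Li} with error $2^{-k+o(k)}$. Each larger $j$ gives a more precise count than~\eqref{eq:Li}.

Our last result finds the much smaller fugacity at which a center first appears. Put
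\[
 \varphi(\sigma)=(1+\sigma)\ln(1+\sigma)-\sigma,\qquad \varphi^*(\sigma)=e^\sigma-1-\sigma,
\]
\[
 \Gamma_{\theta,c}(\beta)=\varphi(-\beta)+\tfrac12(1-\theta)c\beta^2-\theta\varphi^*(c\beta).
\]
Let $c_*=c_*(\theta)$ be the largest $c$ such that $\Gamma_{\theta,c}\ge0$ on $[0,1]$, and let $\Lambda_*(\theta)=c_*e^{c_*}$. We will see that $\Lambda_*$ is continuous on $(0,1]$, with
\begin{equation}\label{eq:ends}
 \Lambda_*(1)=e,\qquad \Lambda_*(\theta)\sim\frac{\ln^2(1/\theta)}{2\theta}\quad(\theta\to0).
\end{equation}

\begin{theorem}\label{thm:order}
Let $\Lambda=\lambda D$, and define $c>0$ by $ce^c=\Lambda$. The following hold with high probability.
\begin{enumerate}
\item[(a)] If $\eps\le\Lambda\le(1-\eps)\Lambda_*(\theta)$, then $|\cX|=(1+o(1))c|V|/D$, and every element of $[n]$ lies in $(1+o(1))\frac kn|\cX|$ members of $\cX$.
\item[(b)] If $\Lambda\ge(1+\eps)\Lambda_*(\theta)$ and $\Lambda=O(1)$, then for some $i$,
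\[
 |\cX\cap\cS_i|=(a+o(1))M/D,\qquad |\cX\setminus\cS_i|=(b+o(1))N/D.
\]
Here $a=ce^{c\beta}$ and $b=c(1-\beta)$, where $\beta$ is the unique minimizer of $\Gamma_{\theta,c}$ on $[0,1]$. Moreover $a-b=\Omega(1)$.
\item[(c)] If $\Lambda\ge(1+\eps)\Lambda_*(\theta)$ and $\Lambda\to\infty$, then $\dv(\cX)=o(|\cX|)$.
\end{enumerate}
\end{theorem}

In particular, for $n=(2+o(1))k$ a center appears at $\lambda\sim e/D$, which matches Weitz's uniqueness threshold.

\subsection{Notation and preliminaries}
Implicit constants may depend on $\eps$ and on other parameters declared fixed. We pass to subsequences freely. Set
\[
 p=\frac kn=\frac\theta{1+\theta},\qquad \bl=\frac\lambda{1+\lambda},\qquad \kappa=d\ln(1+\lambda),\qquad \ee=\exp\bigl(-e^{k^2/(2n)}\bigr).
\]
Since $D/|V|\le(1-k/n)^k$, we have
\begin{equation}\label{eq:big}
 |V|/D\ge e^{k^2/n}\ge e^{k^\eps},\qquad M/d=N/D\ge|V|/(2D).
\end{equation}
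Let $A$ be the adjacency matrix of $G$, and put $\hat A=A+I$ and $P=A/D$. We write $N[w]$ for the closed neighborhood of $w$. For functions on $V$, $\av f$ is the average, $\ip fg=\av(fg)$, $f\cdot g=\sum_vf_vg_v$ and $|f|^2=f\cdot f$. For $H\subseteq V$, put $\den(H)=|H|/|V|$ and $\ed(H)=\ip{\1_H}{P\1_H}$.

The eigenvalues of $P$ are $(-1)^j\theta_j$ for $0\le j\le k$, where $\theta_j=\prod_{i<j}\frac{k-i}{n-k-i}\le\theta^j$. The eigenspaces of index at most $J$ have total dimension $\binom nJ$; see~\cite{Lovasz}. Hence $P+\theta$ is positive semidefinite, and every $\chi:V\to\mathbb R$ satisfies
\begin{equation}\label{eq:hoffman}
 0\le\ip{\chi-p}{(P+\theta)(\chi-p)}=\ip\chi{P\chi}+\theta(p-\av\chi)-\theta\av\bigl(\chi(1-\chi)\bigr).
\end{equation}

The removal lemma of Das and Tran~\cite[Theorem~1.2]{DT} says the following, for absolute constants $c_1,C_1>0$. If $H\subseteq V$ has size $(1-\alpha)M$, spans at most $\beta Md$ edges, and $\max\{|\alpha|,\beta\}\le c_1r/n$, then $|H\triangle\cS_i|\le C_1(\alpha+2\beta)(n/r)M$ for some $i$. We use it in this form.

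\begin{lemma}\label{lem:DT}
\textup{(i)} For every $H\subseteq V$ there is an $i$ with
\[
 \den(H\triangle\cS_i)=O(n/r)\bigl(|\den(H)-p|+\ed(H)/\theta\bigr).
\]
\textup{(ii)} For $\chi:V\to[0,1]$, let $\dd(\chi)=p-\av\chi+\frac2\theta\ip\chi{P\chi}$. Then $\dd(\chi)\ge0$, the set $\{\chi>1/2\}$ has density $p+O(\dd(\chi))$, and $\av(\chi\1_{V\setminus\cS_i})=O(n/r)\dd(\chi)$ for some $i$.
\end{lemma}
\begin{proof}
Part (i) is the removal lemma when its hypothesis holds. Otherwise it follows from $\den(H\triangle\cS_i)\le2p+|\den(H)-p|$. For (ii), \eqref{eq:hoffman} gives $\dd(\chi)\ge\av(\chi(1-\chi))+\ip\chi{P\chi}/\theta$ and $|p-\av\chi|\le\dd(\chi)$. So $H=\{\chi>1/2\}$ satisfies $\av|\chi-\1_H|\le2\dd(\chi)$ and $\ed(H)\le4\theta\dd(\chi)$, and (i) applies.
\end{proof}

We need two further standard facts. First, in a graph of maximum degree $\Delta$, at most $(e\Delta)^t$ connected sets of size $t$ contain a given vertex. Second, Finner's inequality~\cite{Finner}: if $f_v\ge0$ are functions of independent random variables, and each variable affects at most $h$ of them, where $h\ge1$, then $\E\prod_vf_v\le\prod_v(\E f_v^h)^{1/h}$.

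\section{Proof overview and key lemmas}
\subsection{General strategy}
As in~\cite{BGLW,Yang,Li}, we first show that most of the weight lies near the full stars (Step~1), and then count near one star (Step~2). Theorem~\ref{thm:order} needs a further step, an accurate estimate of $\ln Z$ when $\lambda D$ is small (Step~3).

For Steps~1 and~3 we expose the members of $\cX$ in random order. The conditional marginals form a martingale, and the entropy of $\cX$ can be written exactly in terms of it. The Kneser graph has very few large eigenvalues, and the corresponding directions are determined almost at once. This reduces the problem to maximizing a functional over profiles $y:V\to[0,\Lambda]$. When $r=1$, the competing profiles differ only at relative order $1/k$, so we must also compute the first correction to the functional. We then solve the maximization problem by a pointwise inequality that uses only the least eigenvalue of $G$.

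The exposure process is the negative-fields localization of Chen and Eldan~\cite{CE}, which underlies the field dynamics of~\cite{CFYZ}. Mean-field bounds from low-entropy conditioning are due to Jain, Koehler and Risteski~\cite{JKR} and Eldan~\cite{Eldan}. For the hard-core model, sparse exposure is central in~\cite{HP}, and an exceptional eigendirection is removed in~\cite{NP}. Our lower bound on $Z$ is a weighted form of Shearer's induction~\cite{Shearer}; compare~\cite{BHK,MS}. Step~2 uses fingerprints as in~\cite{KW,Sap}, a H\"older-type estimate in the spirit of Kahn~\cite{Kahn}, and polymer models as in~\cite{JP,Li}.

\subsection{Key lemmas}
Put
\[
 \xi=\exp\bigl(-\min\{(\lambda d)^{2/5},k^{\eps/20}\}\bigr).
\]
If $\lambda d\ge(\ln k)^3$, then $\xi$ is smaller than every fixed power of $1/k$. The \emph{phase} of $i$ consists of the intersecting families with $|\cF\setminus\cS_i|\le\xi\bl M$. Write its total weight as $(1+\lambda)^MZ_\circ$.

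\begin{lemma}[Step 1: global phase selection]\label{lem:global}
If $\lambda d\ge(\ln k)^3$, then the intersecting families lying in no phase have total weight at most $(1+\lambda)^M\exp(-\xi^2\bl M)$.
\end{lemma}

\begin{lemma}[Step 2: a fixed star phase]\label{lem:local}
\textup{(a)} If $\lambda\ge1/D$ and $\nu\le k^5$, then $\ln Z_\circ=\nu+O(k^{-10})$.

\textup{(b)} Fix $j\ge2$. If $r\le k^{1-\eps/40}$ and $\kappa=\Omega(k)$, then
\[
 \ln Z_\circ=L_1+\dots+L_{j-1}+O\bigl(Ne^{-(j-o(1))\kappa}+\ee\bigr).
\]
The same error term bounds the probability, within the phase of $i$, that $\cX\setminus\cS_i$ has a $2$-linked component of size at least $j$.
\end{lemma}

Here a subset of $V\setminus\cS_i$ is \emph{$2$-linked} if it is connected under the relation of having a common neighbor in $\cS_i$. For $y:V\to[0,\Lambda]$, define
\[
 \Phi(y)=\av\Bigl(y\ln\frac{e\Lambda}y\Bigr)-\frac12\ip y{Py},\qquad
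 \Phi_1(y)=\Phi(y)-\frac1{2D}\Bigl(\av y^2+\1_{r=1}\ip{y^2}{Py}\Bigr).
\]
Let $\zeta=k^{-5/4}$ if $r<k$, and $\zeta=k^{-8}$ if $r\ge k$.

\begin{lemma}[Step 3: the free energy]\label{lem:fine}
If $\lambda d\le(\ln k)^3$, then $\ln Z=\frac{|V|}D(\max\Phi_1+O(\Lambda\zeta))$. Moreover, $\cX$ can be coupled with a random $y:V\to[0,\Lambda]$ such that $\E[\max\Phi_1-\Phi_1(y)]=O(\Lambda\zeta)$ and, with high probability,
\begin{equation}\label{eq:degrees}
 |\cX\cap W|=\frac{|V|}D\bigl(\av(y\1_W)+O(k^{-2})\bigr)\qquad\text{for all }W\in\{V,\cS_1,\dots,\cS_n\}.
\end{equation}
\end{lemma}

\subsection{Proofs of Theorems~\ref{thm:trivial} and~\ref{thm:expansion}}
Suppose that $\kappa\ge k^\eps/2$. By~\eqref{eq:big}, this holds whenever $\lambda\ge1/D$ and $\nu\le k^5$. Then $\xi=\exp(-k^{\eps/20})$ and $\bl M\ge e^{k^2/n}/4$. The bound $\sum_{t\le m}\binom{|V|}t\lambda^t\le(e\lambda|V|/m)^m$, valid for $m\le\lambda|V|$, gives
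\begin{equation}\label{eq:small}
 \sum_{\cA\subseteq V,\ |\cA|\le\xi\bl M}\lambda^{|\cA|}\le(1+\lambda)^{\sqrt\xi M/2}.
\end{equation}
Two full stars share at most $M/2$ sets. So the families common to two given phases have weight at most $(1+\lambda)^{M/2+\sqrt\xi M}$. As $Z_\circ\ge1$, Lemma~\ref{lem:global} yields
\begin{equation}\label{eq:assemble}
 Z=n(1+\lambda)^MZ_\circ\,(1+O(\ee)).
\end{equation}
Likewise, the trivial families have weight $n(1+\lambda)^M(1+O(\ee))$. Choosing $t$ pairwise intersecting sets outside $\cS_i$ one at a time shows that, for $t\le k^6$,
\begin{equation}\label{eq:lower}
 \sum_{\cF:\ |\cF\setminus\cS_i|=t}\lambda^{|\cF|}\ge\bigl(1-O(k^{12}D/N)\bigr)(1+\lambda)^M\frac{\nu^t}{t!}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:trivial}]
If $\nu>k^5$, then $Z\ge\nu(1+\lambda)^M$, so $\cX$ is trivial with probability at most $n/\nu=o(1)$. Otherwise, \eqref{eq:assemble} and Lemma~\ref{lem:local}(a) give the formula for $Z$, and hence the probability of triviality. If $\nu\to\nu_0$, then \eqref{eq:lower} gives $\Pr(\dv(\cX)=t)\ge e^{-\nu_0}\nu_0^t/t!-o(1)$ for each fixed $t$. These lower bounds sum to $1$ in the limit, which proves the Poisson law.
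\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Combine~\eqref{eq:assemble} with Lemma~\ref{lem:local}(b); the values of $L_1$ and $L_2$ are computed in Section~\ref{sec:polymers}. For $r=1$ we have $N\le4^k$, and two sets outside $\cS_i$ have a common neighbor in $\cS_i$ exactly when they share $k-1$ elements. This gives the last assertion.
\end{proof}

\subsection{Organization}
Section~\ref{sec:exposure} sets up the exposure process. Sections~\ref{sec:global}, \ref{sec:local} and~\ref{sec:fine} prove the three key lemmas. Section~\ref{sec:order} maximizes $\Phi$ and proves Theorem~\ref{thm:order}.

\section{Exposure and entropy}\label{sec:exposure}
\subsection{The large eigenvalues}
Let $\eta=k^{-2/5}$ if $r=1$, let $\eta=k^{-4/5}$ if $2\le r<k$, and let $\eta=k^{-10}$ if $r\ge k$. Let $Q$ be $D$ times the orthogonal projection onto the eigenspaces with $\theta_j>\eta$. Then $A+\eta D+Q$ is positive semidefinite. By symmetry $Q$ has a constant diagonal $q$, and so all its entries have absolute value at most $q$.

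\begin{lemma}\label{lem:spectrum}
We have $q\le\exp(-k^\eps/2)$, and $(A^4)_{vv}\le2\eta^2D^3$ for every $v$.
\end{lemma}
\begin{proof}
If $J$ is the last index with $\theta_J>\eta$, then $q=D\binom nJ/|V|$. Suppose $r\le k^{1/10}$. Since $\theta_j\le(\frac{k+2-j}{k+2})^{\min\{r,2\}}$, we have $k-J\ge k^{3/5}-2$. Therefore $\binom nJ/|V|\le\prod_{i<k-J}(1-i/k)\le\exp(-k^{1/5}/3)$, while $D\le n^r$.

Suppose $r>k^{1/10}$. Then $\theta^J>\eta$ gives $J=O((1+k/r)\ln k)$, so $J\ln n=o(k^2/n)$. Now use $\binom nJ\le n^J$ and~\eqref{eq:big}.

Finally, $(A^4)_{vv}=\operatorname{tr}(A^4)/|V|\le\eta^2D^2\operatorname{tr}(A^2)/|V|+qD^3\le2\eta^2D^3$.
\end{proof}

\subsection{A difference operator}
An \emph{$\ell$-system} consists of vectors $x$ and $x^w$ $(w\in V)$ in $[0,\ell]^V$, where $x^w$ vanishes on $N[w]$ and wherever $x$ vanishes. Coordinates with $x_v=0$ are ignored below. Write
\[
 \Delta^w=x^w-x=-u^w+\rho^w,\qquad u^w=x\1_{N[w]},\qquad m^w=(Au^w)\1_{V\setminus N[w]}.
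\]
Thus $\rho^w$ vanishes on $N[w]$. Define
\[
 S(x)=\sum_vx_v\ln\frac{e\lambda}{x_v},\qquad U(x)=x\cdot Ax,\qquad
 R=\sum_{w,v}x_wx_v\varphi\Bigl(\frac{\rho^w_v}{x_v}\Bigr),\qquad \cQ=\sum_wx_w\,\Delta^w\cdot Q\Delta^w.
\]
For a function $F_s(x)$, put
\[
 \cL F=\sum_wx_w\bigl(F(x^w)-F(x)-\nabla F(x)\cdot\Delta^w\bigr),\qquad \cD F=S-\partial_sF+\cL F.
\]

\begin{lemma}\label{lem:algebra}
For every $\ell$-system and $A'\in\{A,\hat A\}$,
\begin{gather}
 \cL S=-x\cdot\hat Ax-R,\qquad \sum_wx_w|\rho^w|^2\le2\ell R,\label{eq:LS}\\
 \cL(x\cdot A'x)=\sum_wx_w\bigl(u^w\cdot A'u^w-2m^w\cdot\rho^w+\rho^w\cdot A'\rho^w\bigr),\label{eq:LU}\\
 \sum_wx_w\,m^w\cdot\rho^w\le2\eta\ell D\sqrt{UR},\label{eq:cross}\\
 -\sum_wx_w\,\rho^w\cdot A'\rho^w\le2\eta\ell DR+2\cQ+O(q\ell^3D^2|V|).\label{eq:bulk}
\end{gather}
\end{lemma}
\begin{proof}
The two identities follow by expansion, using $\varphi(-1)=1$. The inequality in~\eqref{eq:LS} follows from $\varphi(\sigma)\ge\sigma^2/(2\max\{1,1+\sigma\})$. By arc-transitivity, $(A^3)_{uw}=(A^4)_{ww}/D$ when $u\sim w$. Hence
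\[
 |m^w|^2\le\sum_{u\sim w}x_u\,\ell(A^3)_{uw}\le2\eta^2\ell D^2(Ax)_w,
\]
and \eqref{eq:cross} follows by Cauchy--Schwarz. For~\eqref{eq:bulk}, use $-\rho\cdot A'\rho\le\eta D|\rho|^2+\rho\cdot Q\rho$, together with $\rho^w=\Delta^w+u^w$ and $u^w\cdot Qu^w\le q\ell^2(D+1)^2$.
\end{proof}

\subsection{The exposure process}
Let $\mu$ be a positive probability distribution on the independent sets of $G$, such that $\mu(I\cup\{v\})\le L\mu(I)$ for all $I$ and $v$. Sample $X$ from $\mu$, and give its members independent uniform times in $[0,1]$. Let $T_t$ be the set of members with time at most $t$. We always write $s=1-t$. Put
\[
 Y_T(s)=\sum_{I\supseteq T}\mu(I)s^{|I\setminus T|},\qquad x_v(T,s)=\frac{Y_{T\cup\{v\}}(s)}{Y_T(s)}\quad(v\notin T),
\]
and $x_v(T,s)=0$ for $v\in T$. Given the history up to time $t$, the probability that $X=I\supseteq T_t$ is $\mu(I)s^{|I\setminus T_t|}/Y_{T_t}(s)$. So, writing $x(t)=x(T_t,s)$, a vertex $v$ lies in $X\setminus T_t$ with conditional probability $sx_v(t)$, and it is exposed at rate $x_v(t)$. Splitting $Y_T$ according to whether $v\in I$ gives
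\begin{equation}\label{eq:xbound}
 x_v\le L/(1+sL).
\end{equation}
We form a system by taking $x^w=x(T_t\cup\{w\},s)$ when $x_w>0$; the other $x^w$ play no role. With $\mathrm H$ denoting entropy in natural units, let
\[
 \cV(t)=\mathrm H(X\mid T_t)+\E|X\setminus T_t|\ln(s\lambda),\qquad
 B_s(x)=sS(x)-\sum_v\varphi(-sx_v).
\]

\begin{lemma}\label{lem:process}
Let $0<\delta\le1/2$.
\begin{enumerate}
\item[(i)] For smooth $F$, $\ \frac{d}{dt}\bigl(\E F_s(x(t))-\cV(t)\bigr)=\E\,\cD F$.
\item[(ii)] $\cV(0)=\mathrm H(X)+\E|X|\ln\lambda\le\cV(\delta)+\delta\lambda|V|$. Also $\cV(1)=0$ and $\cV(t)\le\E B_s(x(t))$.
\item[(iii)] For $\delta\le t<1$, $\ \int_\delta^t\E\cQ\le q\,\E|X|\,(1/s+1/\delta)$.
\item[(iv)] For $W\subseteq V$, $\ \E\bigl(|X\cap W|-x(\delta)\cdot\1_W\bigr)^2=O(\E|X|/\delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\partial_sY_T=\sum_{w\notin T}Y_{T\cup\{w\}}$, between exposures we have $\dot x=-\sum_wx_w\Delta^w$. Hence $x(t)$ is a martingale and $\frac d{dt}\E F=\E(-\partial_sF+\cL F)$. Next,
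\[
 \cV(t)=\E\bigl[\ln Y_{T_t}(s)-\ln\mu(X)+|X\setminus T_t|\ln\lambda\bigr].
\]
So $\cV(1)=0$ and $\cV'(t)=\E\sum_wx_w(\ln x_w-1-\ln\lambda)=-\E S$. This proves (i), and the first claim of (ii) because $S\le\lambda|V|$. The last claim of (ii) is subadditivity of entropy, since
\begin{equation}\label{eq:binary}
 B_s(x)=\sum_v\bigl(\mathrm H(sx_v)+sx_v\ln(s\lambda)\bigr),
\end{equation}
where $\mathrm H(\cdot)$ is now the binary entropy function.

For (iii), write $\|f\|_Q^2=f\cdot Qf$. The integral equals $\E\|x(t)-x(\delta)\|_Q^2$. As $x(\delta)$ is the conditional expectation of $x(t)$ at time $\delta$, this is at most $\E\|x(t)-\1_{T_\delta}/\delta\|_Q^2$. The last vector is the conditional expectation at time $t$ of $\1_{X\setminus T_t}/s-\1_{T_\delta}/\delta$. Given $X$, the coordinates of this vector are independent and centered, with variance $1/s+1/\delta$ on $X$ and $0$ elsewhere. Jensen's inequality gives (iii). The same argument, with $\1_W\1_W^{\mathsf T}$ in place of $Q$, compares each of $x(\delta)$ and $\1_X$ with $\1_{T_\delta}/\delta$ and gives (iv).
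\end{proof}

From now on $\delta_0=\exp(-k^\eps/8)$.

\section{Proof of Lemma~\ref{lem:global}: global phase selection}\label{sec:global}
First assume that $\lambda\le\lambda_1:=\exp(k^{\eps/10})$. Let $\eps_0=c_2/n$, for a small constant $c_2>0$ chosen below, and let
\[
 \mu(\cF)=\lambda^{|\cF|}e^{\eps_0\dv(\cF)}/\widetilde Z,
\]
where $\widetilde Z$ is the normalizing constant. We may take $L=2\lambda$. By~\eqref{eq:xbound}, the process gives an $\ell$-system with $\ell=2\bl$ at all times $t\le1/2$. Put
\[
 t_0=\frac{\min\{\bl d,k^\eps\}}{2\bl d}\le\frac12,\qquad \delta=\delta_0t_0.
\]
Then $t_0\ell D\le k^\eps/\theta$, so $t_0\eta\ell D=o(1)$.

\medskip\noindent\textbf{An entropy bound.}
We claim that $\cD B\le-s(U+R)$. Indeed, $S-\partial_sB=-\sum_wx_w\ln(1-sx_w)$, and $s\cL S=-s(U+R+|x|^2)$. By convexity of $\varphi$, each pair $(w,v)$ contributes a nonnegative amount to $\cL\sum_v\varphi(-sx_v)$. The pairs with $v=w$ contribute $-\sum_wx_w\ln(1-sx_w)-s|x|^2$. The claim follows.

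Take $F_s=B_s-(t_0-t)U/4$ for $\delta\le t\le t_0$. By Lemma~\ref{lem:algebra} and $t_0\eta\ell D=o(1)$,
\[
 \cD F\le-\frac U4-\frac R2+o(U+R)+t_0\cQ+O(t_0q\ell^3D^2|V|)\le t_0\cQ+O(t_0q\ell^3D^2|V|).
\]
We have $\E|X|=\sum_vx_v(0)\le\ell|V|$. So by Lemmas~\ref{lem:spectrum} and~\ref{lem:process}(iii), the expected integral of the right side over $[\delta,t_0]$ is $O(\delta_0\lambda|V|)$. Also $\cV(t_0)\le\E F_{1-t_0}(x(t_0))$. Lemma~\ref{lem:process} now gives, with $x=x(\delta)$,
\begin{equation}\label{eq:crude}
 \ln\widetilde Z-\eps_0\E\dv(X)=\cV(0)\le\E\Bigl[B_{1-\delta}(x)-\frac{t_0}5U(x)\Bigr]+O(\delta_0\lambda|V|).
\end{equation}

\noindent\textbf{Comparison with a star.}
Put $z_v=\min\{(1-\delta)x_v/\bl,1\}$, so that $\bl z\le x$ and $(1-\delta)x\le2\bl z$. Let
\[
 \psi(z)=\frac{\mathrm H(\bl z)+\bl z\ln\lambda}{\ln(1+\lambda)},\qquad
 \gamma=\frac{t_0\bl^2d}{5\ln(1+\lambda)}=\Omega\bigl(\min\{\lambda d,k^{9\eps/10}\}\bigr).
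\]
The function $\psi$ is concave, with $\psi(0)=0$ and maximum $\psi(1)=1$. On $[0,1]$ it satisfies $z\le\psi(z)\le z(2+\ln(1/z))$. By~\eqref{eq:binary}, the bracket in~\eqref{eq:crude} is at most
\[
 |V|\ln(1+\lambda)\Bigl(\av\psi(z)-\frac\gamma\theta\ip z{Pz}\Bigr).
\]
Define $\tau$ by $2+\ln(1/\tau)=\sqrt{\gamma/2}$, and let $\chi=\psi(z)\1_{z>\tau}$. Then $\tau\le\psi(\tau)\le\xi^4$ and $\chi\le\sqrt{\gamma/2}\,z$. So the last display is at most $|V|\ln(1+\lambda)(p+\xi^4-\dd(\chi))$.

On the other hand, $z\le\chi+\tau$. Using the star given by Lemma~\ref{lem:DT}(ii),
\[
 \E[\dv(X)\mid T_\delta]\le|T_\delta|+2\bl|V|\bigl(\tau+O(n\dd(\chi))\bigr).
\]
Since $\bl\le\ln(1+\lambda)$, the terms involving $\dd(\chi)$ have a nonpositive sum when $c_2$ is small. As $\delta_0(1+\lambda)\le\xi^4$, we conclude that
\[
 \ln\widetilde Z\le M\ln(1+\lambda)+O\bigl(\xi^4|V|\ln(1+\lambda)\bigr)\le M\ln(1+\lambda)+\xi^3\bl M.
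\]
The families with $\dv(\cF)>\xi\bl M$ therefore have weight at most
\[
 \widetilde Ze^{-\eps_0\xi\bl M}\le(1+\lambda)^Me^{-3\xi^2\bl M}.
\]

Now let $\lambda>\lambda_1$. The value of $\xi$ is the same as at $\lambda_1$, and every intersecting family has at most $M$ members. So the weight in question is at most
\[
 (\lambda/\lambda_1)^M(1+\lambda_1)^Me^{-2\xi^2M}\le\lambda^Me^{M/\lambda_1-2\xi^2M}\le(1+\lambda)^Me^{-\xi^2M}.\qquad\qed
\]

\section{Proof of Lemma~\ref{lem:local}: counting in a fixed star phase}\label{sec:local}
Fix $\cS=\cS_i$ and let $\cU=V\setminus\cS$. For $\cA\subseteq\cU$, let $\partial\cA$ be its set of neighbors in $\cS$, and put $w(\cA)=\lambda^{|\cA|}(1+\lambda)^{-|\partial\cA|}$. Then $Z_\circ$ is the sum of $w(\cA)$ over the independent $\cA\subseteq\cU$ with $|\cA|\le\xi\bl M$. By~\eqref{eq:small}, the terms with $|\partial\cA|>\sqrt\xi M$ contribute $O(\ee)$.

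\subsection{Expansion and fingerprints}
Let $e(B,F)$ count the edges between $B$ and $F$, and let $J=\lfloor k^{\eps/30}\rfloor$.

\begin{lemma}\label{lem:expand}
If $B\subseteq\cU$ and $F\subseteq\cS$ have size at most $\xi^{1/3}|V|$, then $e(B,F)\le(\theta^J+\xi^{1/4})\,d\sqrt{|B||F|}$. If $r\le k$ and both sets have size $e^{o(k)}$, then $e(B,F)\le\frac34d\sqrt{|B||F|}$.
\end{lemma}
\begin{proof}
The projection $\Pi$ onto the eigenspaces of index at most $J'$ has entries of absolute value at most $\binom n{J'}/|V|$. So $|\Pi\1_B|^2\le|B|^2\binom n{J'}/|V|$, and similarly for $F$. Therefore
\[
 e(B,F)\le D\left(\binom n{J'}\frac{\max\{|B|,|F|\}}{|V|}+\theta^{J'+1}\right)\sqrt{|B||F|}.
\]
Take $J'=J$ for the first bound and $J'=\lfloor k/2\rfloor$ for the second.
\end{proof}

Given $\alpha\in(0,1)$ and $\cA\subseteq\cU$, build a \emph{fingerprint} $T\subseteq\cA$ by repeatedly adding a vertex of $\cA$ that has at least $\alpha d$ neighbors in $\cS\setminus\partial T$. When this is no longer possible, put
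\[
 F=\partial T,\qquad B=\{u\in\cU:u\text{ has fewer than }\alpha d\text{ neighbors in }\cS\setminus F\}.
\]
Both sets are determined by $T$, and
\begin{equation}\label{eq:finger}
 T\subseteq\cA\subseteq B,\qquad F\subseteq\partial\cA,\qquad |F|\ge\alpha d|T|,\qquad |B|\le\frac{|F|}{(1-\alpha)\theta}.
\end{equation}

\subsection{Large $r$}
We first prove (a) when $r>k^{1-\eps/40}$. Here $\theta^J+\xi^{1/4}\le k^{-100}$. Take $\alpha=1-k^{-20}$. If $|\partial\cA|\le\sqrt\xi M$, then Lemma~\ref{lem:expand} gives $k^{-20}d|B|\le k^{-100}d\sqrt{|B||F|}$, so $|B|\le(1-\alpha)|F|$. The sets $\cA$ with fingerprint $T$ thus contribute at most
\[
 \lambda^{|T|}(1+\lambda)^{|B|-|F|}\le\bigl(\lambda e^{-\alpha^2\kappa}\bigr)^{|T|}.
\]
Summing over $T$ gives $Z_\circ\le\exp(N\lambda e^{-\alpha^2\kappa})+O(\ee)$. If $\kappa\le k^2$, the exponent is $\nu+O(k^{-13})$. If $\kappa>k^2$, both the exponent and $\nu$ are $O(k^{-10})$. Summing~\eqref{eq:lower} over $t\le k^6$ gives the matching lower bound.

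\subsection{Small $r$ and the cluster expansion}\label{sec:polymers}
Now let $r\le k^{1-\eps/40}$ and $\kappa=\Omega(k)$; under the hypotheses of (a), the latter follows from~\eqref{eq:big}. Then $\ln D=O(r\ln k)=o(k)$. Two vertices of $\cU$ have at most $\binom{n-k-2}{k-1}=o(d)$ common neighbors in $\cS$.

A \emph{polymer} is a nonempty, independent, $2$-linked set $\gamma\subseteq\cU$ with $|\partial\gamma|\le\sqrt\xi M$. Two polymers are \emph{compatible} if they have no common neighbor in $\cS$ and no edge between them. Let $\Xi$ be the sum of $\prod w(\gamma)$ over all sets of pairwise compatible polymers. Equivalently, $\Xi$ is the sum of $w(\cA)$ over the independent sets $\cA$ whose $2$-linked components are polymers.

A \emph{cluster} is a nonempty tuple $C=(\gamma_1,\dots,\gamma_t)$ of polymers whose incompatibility graph is connected. Its size is $\sum_a|\gamma_a|$. Its weight is $w(C)=\frac1{t!}\sum_H(-1)^{|E(H)|}\prod_aw(\gamma_a)$, where $H$ ranges over the connected spanning subgraphs of that graph. Let $L_m$ be the total weight of the clusters of size $m$. The theorem of Koteck\'y and Preiss~\cite{KP} states the following. Suppose that $f,g\ge0$ satisfy
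\begin{equation}\label{eq:KP}
 \sum_{\gamma\text{ incompatible with }\gamma_0}w(\gamma)e^{f(\gamma)+g(\gamma)}\le f(\gamma_0)\qquad\text{for all }\gamma_0.
\end{equation}
Then $\ln\Xi=\sum_Cw(C)$, and for each $\gamma_0$ the sum of $|w(C)|\exp(\sum_ag(\gamma_a))$ over the clusters with a member incompatible with $\gamma_0$ is at most $f(\gamma_0)$.

\begin{lemma}\label{lem:polymers}
Let $u\in\cU$. For each fixed $m$, we have $\sum_{\gamma\ni u,\,|\gamma|=m}w(\gamma)e^{|\gamma|/D}\le e^{-(m-o(1))\kappa}$. For each fixed $j$ there is a constant $K\ge j$ such that $\sum_{\gamma\ni u,\,|\gamma|>K}w(\gamma)e^{|\gamma|/D}\le e^{-j\kappa}$.
\end{lemma}
\begin{proof}
There are $e^{o(k)}$ polymers of size $m$ containing $u$. Each has $|\partial\gamma|\ge(m-o(1))d$, and $\lambda^m\le e^{m\kappa/d}$. This proves the first bound.

For the second, take $\alpha=1/4$ and start the fingerprint $T$ of $\gamma$ with $u$. Every vertex of $\gamma$ is within distance $2$ of $T$, so $T$ is connected in the sixth power of $G$. By~\eqref{eq:finger}, there are at most $\exp(O(\ln D)|F|/d)$ fingerprints with a given value of $|F|$. Any $K$ vertices of $\gamma$ show that $|F|\ge Kd/2$.

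Fix $T$, and put $h=d/4$. For $v\in\cS\setminus F$, let $d_v$ be the number of neighbors of $v$ in $B$. Let $F'=F\cup\{v:d_v>h\}$, and note that $|F'\setminus F|\le|B|$. Let $\cA$ contain each vertex of $B$ independently with probability $\bl$. The polymers with fingerprint $T$ have total weight at most
\[
 (1+\lambda)^{|B|-|F|}\ \E\prod_{v\in\cS\setminus F}(1+\lambda)^{-\1_{v\in\partial\cA}}.
\]
Each vertex of $B$ affects fewer than $h$ factors. The $h$-th power of the factor at $v$ has expectation $\pi_v+(1-\pi_v)\pi$, where $\pi_v=(1+\lambda)^{-d_v}$ and $\pi=(1+\lambda)^{-h}\le1/4$. This is at most $\sqrt{\pi_v}$ if $d_v\le h$, and at most $2\pi$ otherwise. By Finner's inequality, the total weight is at most
\[
 2^{|B|/h}(1+\lambda)^{|B|-|F'|-2e(B,\cS\setminus F')/d}=2^{|B|/h}(1+\lambda)^{-|B|-|F'|+2e(B,F')/d}.
\]
Lemma~\ref{lem:expand} gives $2e(B,F')/d\le(1-\omega)(|B|+|F'|)$, where $\omega=1/4$ if $|F|\le kKd$, and $\omega=\Omega(\min\{1,Jr/k\})$ otherwise. In both cases $\omega\kappa/\ln D\to\infty$. So the saving $\exp(-\omega\kappa(|B|+|F'|)/d)$ absorbs the factor $2^{|B|/h}$, the factor $e^{|\gamma|/D}\le e^{|B|/D}$, and the number of fingerprints.

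Each value of $|F|$ thus contributes at most $\exp(-\omega\kappa|F|/(2d))$. In both cases $\omega|F|/d\ge c_3K$, with $c_3>0$ independent of $K$. There are $e^{O(k)}$ values of $|F|$, so a large $K$ gives the result.
\end{proof}

Fix $\eps'\in(0,1)$, and take $f(\gamma)=|\gamma|/D$ and $g(\gamma)=(1-\eps')\kappa\min\{|\gamma|,j\}$. A polymer incompatible with $\gamma_0$ contains one of the at most $2D^2|\gamma_0|$ vertices within distance $2$ of $\gamma_0$. By Lemma~\ref{lem:polymers}, each of these vertices contributes $O(e^{-\eps'\kappa/2})$ to the sum in~\eqref{eq:KP}. Hence \eqref{eq:KP} holds. Every cluster has a member incompatible with some singleton, and $\eps'$ is arbitrary. Therefore
\[
 \ln\Xi=L_1+\dots+L_{j-1}+O\bigl(Ne^{-(j-o(1))\kappa}\bigr).
\]
The terms of $\Xi$ with $|\cA|>\xi\bl M$ sum to at most
\[
 \exp\Bigl(-\frac{\xi\bl M}D+\sum_\gamma w(\gamma)e^{|\gamma|/D}\Bigr)\le\exp\bigl(-Ne^{-o(k)}+Ne^{-\Omega(k)}\bigr)=O(\ee).
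\]
So $Z_\circ=\Xi+O(\ee)$, which proves the formula in (b). Within the phase, a polymer $\gamma$ is a component with probability at most $w(\gamma)$. Summing over $|\gamma|\ge j$ by Lemma~\ref{lem:polymers} completes (b).

Clearly $L_1=\nu$. Under the hypotheses of (a) we have $e^{-\kappa}\le k^5D/N=N^{-1+o(1)}$. So the case $j=2$ of (b) gives (a) for small $r$.

Finally let $r=1$. A vertex of $\cU$ shares exactly one neighbor in $\cS$ with each of $k^2$ other vertices of $\cU$, and is adjacent to one further vertex of $\cU$. So there are $Nk^2/2$ polymers of size two, each of weight $\lambda^2(1+\lambda)^{1-2k}$. There are also $N(k^2+2)$ ordered incompatible pairs of singletons, each of weight $-\frac12\lambda^2(1+\lambda)^{-2k}$. Their sum is the stated value of $L_2$.\qed

\section{Proof of Lemma~\ref{lem:fine}: the free energy}\label{sec:fine}
Here $\Lambda\le2(\ln k)^3$ if $r<k$, and $\Lambda\le k$ if $r\ge k$. Put $\Err=\lambda|V|\zeta$, $\ell=2\lambda$, and
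\[
 F_s(x)=sS(x)-\frac{s^2}2\,x\cdot\hat Ax-s^3\Psi(x),\qquad \Psi(x)=\frac{\1_{r=1}}2\sum_ux_u^2(Ax)_u.
\]
Then $F_1(y/D)=\frac{|V|}D\Phi_1(y)$.

\subsection{The drift}
\begin{lemma}\label{lem:drift}
Let $0\le s\le1$. Every $\ell$-system satisfies $\cD F\le s^2\cQ+O(\Err)$. Moreover, every $x\in[0,\lambda]^V$ extends to an $\ell$-system with $\cD F\ge-O(\Err)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:LS} and~\eqref{eq:LU},
\begin{equation}\label{eq:drift}
 \cD F=-sR+s^2\sum_wx_w\Bigl(m^w\cdot\rho^w-\frac12\rho^w\cdot\hat A\rho^w-\frac12u^w\cdot\hat Au^w\Bigr)+3s^2\Psi-s^3\cL\Psi.
\end{equation}
Note that $\eta\ell D=o(1)$, and that the last term in~\eqref{eq:bulk} is $O(\Err)$.

\medskip\noindent\textbf{Case 1: $r\ge2$.}
Here $\Psi=0$. By~\eqref{eq:cross} and $U\le\ell^2D|V|$,
\[
 \sum_wx_w\,m^w\cdot\rho^w\le R/2+O(\eta^2\Lambda^3\lambda|V|)=R/2+O(\Err).
\]
Together with~\eqref{eq:bulk}, this gives the upper bound. For the lower bound take $\rho^w=0$. We have $\sum_wx_w\,u^w\cdot\hat Au^w\le\ell^3|V|(1+3D+(A^3)_{vv})$. If $r<k$, then $G$ has no triangles. If $r\ge k$, then $(A^3)_{vv}\le((A^2)_{vv}(A^4)_{vv})^{1/2}\le2\eta D^2$. In both cases the sum is $O(\Err)$.

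\medskip\noindent\textbf{Case 2: $r=1$.}
Now $D=k+1$, and $G$ has no cycle shorter than $6$. In particular $m^w_v\le\ell$ and $|m^w|^2\le\ell^2D^2$. Put $\cM=\sum_{w,v}x_wx_v(m^w_v)^2$, which is $O(\lambda|V|\Lambda^3/k)$. Then
\[
 \sum_wx_w\,u^w\cdot\hat Au^w=6\Psi+\sum_vx_v^3,\qquad \cM=\sum_ux_u^2(Ax)_u^2+O(\ell^4D|V|).
\]
Expanding the cubic $\Psi$ gives
\[
 \cL\Psi=\frac12\sum_wx_w\sum_u(\Delta^w_u)^2(Ax)_u+O(\ell)\sum_wx_w\sum_{u\sim v}|\Delta^w_u\Delta^w_v|.
\]
In the first term, the vertices $u\in N[w]$ contribute $\cM/2+O(\ell^4D|V|)$, and the others contribute $O(\ell^2DR)$ by~\eqref{eq:LS}. In the second term, the inner sum is at most $2D\ell^2+2D|\rho^w|^2+|m^w|^2/D$. Hence $\cL\Psi=\cM/2+O(\Err+\ell^2DR)$, and \eqref{eq:drift} becomes
\begin{equation}\label{eq:driftone}
 \cD F=-sR+s^2\sum_wx_w\Bigl(m^w\cdot\rho^w-\frac12\rho^w\cdot\hat A\rho^w\Bigr)-\frac{s^3}2\cM+O(\Err+s\ell^2DR).
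\end{equation}
Let $\omega=k^{-1/3}$, so that $\eta\ell D+\ell^2D=o(\omega)$. Young's inequality gives, for $0\le m\le\ell$ and $\sigma\ge-1$,
\[
 sm\sigma-(1-\omega)\varphi(\sigma)\le(1-\omega)\varphi^*\Bigl(\frac{sm}{1-\omega}\Bigr)=(1+O(\omega))\frac{s^2m^2}2.
\]
Apply this with $m=m^w_v$ and $\sigma=\rho^w_v/x_v$, multiply by $sx_wx_v$, and sum. With~\eqref{eq:bulk}, we obtain $\cD F\le s^2\cQ+O(\Err+\omega\cM)$, and $\omega\cM=O(\Err)$.

For the lower bound take $\rho^w_v=sx_vm^w_v$. Then $R=(1+O(\ell))s^2\cM/2$ and $\sum_wx_w\,m^w\cdot\rho^w=s\cM$. The support of $\rho^w$ spans no edge, so $\rho^w\cdot\hat A\rho^w=|\rho^w|^2\le\ell^4D^2$. The multiples of $\cM$ in~\eqref{eq:driftone} cancel up to $O(\ell\cM)$, and what remains is $O(\Err)$.
\end{proof}

\subsection{The upper bound}
Run the exposure process for $X=\cX$, with $L=\lambda$ and $\delta=\delta_0$, and put $y=Dx(\delta)$. Then $0\le y\le\Lambda$ and $\cV(0)=\ln Z$. Integration by parts and Lemma~\ref{lem:process}(iii) give $\int_\delta^1s^2\E\cQ\,dt=O(q\lambda|V|/\delta)=O(\Err)$. Both $F$ and $\cV$ vanish at $t=1$. So Lemmas~\ref{lem:process} and~\ref{lem:drift} yield
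\begin{equation}\label{eq:upper}
 \ln Z\le\E F_{1-\delta}(x(\delta))+O(\Err)=\frac{|V|}D\,\E\Phi_1(y)+O(\Err).
\end{equation}
Property~\eqref{eq:degrees} follows from Lemma~\ref{lem:process}(iv), Chebyshev's inequality and~\eqref{eq:big}.

\subsection{The lower bound}
For $W\subseteq V$, let $Z_W(s)$ be the partition function of $G[W]$ at fugacity $s\lambda$. Let $F^*_W(s)$ be the maximum of $F_s$ over nonnegative vectors supported on $W$. We claim that, for a large constant $K$,
\begin{equation}\label{eq:compare}
 F_W^*(s)-\ln Z_W(s)-Ks\Err\le0\qquad(W\subseteq V,\ 0\le s\le1).
\end{equation}
Suppose not, and choose $(W,s)$ maximizing the left side; necessarily $s>0$. Let $x$ attain $F^*_W(s)$. The signs of the partial derivatives show that $0<x_v\le\lambda$ on $W$, so $\nabla F_s(x)$ vanishes on $W$. Extend $x$ to the system given by the second part of Lemma~\ref{lem:drift}.

Maximality in $s$ gives $\partial_sF_s(x)\ge\partial_s\ln Z_W+K\Err$. Maximality in $W$ gives
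\[
 \ln Z_{W\setminus N[w]}-\ln Z_W\ge F_s(x^w)-F_s(x).
\]
Using $\lambda e^z\ge x_w\ln(e\lambda/x_w)+x_wz$, we deduce that
\[
 \partial_s\ln Z_W=\sum_{w\in W}\lambda\frac{Z_{W\setminus N[w]}}{Z_W}\ge S(x)+\cL F.
\]
Thus $\cD F\le-K\Err$, which is impossible for large $K$. This proves~\eqref{eq:compare}.

Taking $W=V$ and $s=1$ gives $\ln Z\ge\frac{|V|}D\max\Phi_1-O(\Err)$. Together with~\eqref{eq:upper}, this proves Lemma~\ref{lem:fine}.\qed

\section{Proof of Theorem~\ref{thm:order}: the appearance of a center}\label{sec:order}
\subsection{A sharp spectral inequality}
Call $c>0$ \emph{admissible} for $\theta\in(0,1]$ if $\Gamma_{\theta,c}\ge0$ on $[0,1]$. For $\beta\in[0,1]$,
\[
 \Gamma_{\theta,c}(\beta)=\min_{\alpha\ge0}\Bigl[\theta\varphi(\alpha)+\varphi(-\beta)-c\Bigl(\theta\alpha\beta-\frac{1-\theta}2\beta^2\Bigr)\Bigr].
\]
So the admissible values form the interval $(0,c_*]$, where
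\[
 \frac1{c_*}=\sup_{\alpha\ge0,\ 0<\beta\le1}\frac{\theta\alpha\beta-(1-\theta)\beta^2/2}{\theta\varphi(\alpha)+\varphi(-\beta)}.
\]
The series $\varphi(-\beta)=\sum_{j\ge2}\beta^j/(j(j-1))$ shows that $\beta^2/2\le\varphi^*(\beta)\le\varphi(-\beta)$. Hence $\alpha\beta\le\varphi(\alpha)+\varphi(-\beta)$. These bounds show that $1/c_*$ is locally Lipschitz in $\theta$, and that $c_*\ge1$. Since $\Gamma_{\theta,c}''(0)=(1+c)(1-\theta c)$, we also have $c_*\le1/\theta$.

As $\varphi^*(c\beta)\le\beta^2\varphi^*(c)$, the condition $\theta\varphi^*(c)\le\frac12+\frac12(1-\theta)c$ is sufficient for admissibility. Taking $\beta=1$ shows that $\theta\varphi^*(c)\le1+\frac12(1-\theta)c$ is necessary. So $\theta e^{c_*}\sim c_*/2$ as $\theta\to0$, and \eqref{eq:ends} follows.

For admissible $c$, define on $[0,1]$
\[
 f(\beta)=\sqrt{\varphi(-\beta)-\tfrac12\theta c\beta^2},\qquad \omega(\beta)=f(\beta)^2+\tfrac12c\beta^2,\qquad
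 v(\beta)=\Bigl(\frac{f(\beta)}{\sqrt{1+\theta}},\ \beta\sqrt{c/2}\Bigr).
\]
The power series of $f^2$ has nonnegative coefficients and starts at $\beta^2$. So $f$ is the Euclidean norm of a sequence of nonnegative convex functions, and is convex and increasing. For $\alpha\ge0$, let $\hat\alpha\in[0,1)$ solve $\omega'(\hat\alpha)=\theta c\alpha$. Define $g:[-1,\infty)\to\mathbb R^2$ by $g(-\beta)=-v(\beta)$ and $g(\alpha)=v(\hat\alpha)/\theta$. Put
\[
 W(\sigma,\sigma')=\varphi(\sigma)+\varphi(\sigma')+c\sigma\sigma'-2g(\sigma)\cdot g(\sigma')-\theta|g(\sigma)|^2-\theta|g(\sigma')|^2.
\]

\begin{lemma}\label{lem:cert}
If $c$ is admissible for $\theta$, then $W\ge0$. More precisely, for $\alpha\ge0$ and $\beta,\beta'\in[0,1]$,
\begin{equation}\label{eq:slack}
 W(-\beta,-\beta')=\frac{(f(\beta)-f(\beta'))^2}{1+\theta},\qquad W(\alpha,-\beta)\ge\frac{(f(\beta)-f(\hat\alpha))^2}{1+\theta}.
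\end{equation}
Also $W(\alpha,-\hat\alpha)=\varphi(\alpha)-c\alpha\hat\alpha+\omega(\hat\alpha)/\theta$.
\end{lemma}
\begin{proof}
We have $\varphi(-\beta)-\theta|v(\beta)|^2=f(\beta)^2/(1+\theta)$, which gives the first identity. Expanding in the same way,
\[
 W(\alpha,-\beta)=\frac{(f(\beta)-f(\hat\alpha))^2}{1+\theta}+\varphi(\alpha)-c\alpha\beta+\frac1\theta\Bigl[2f(\beta)f(\hat\alpha)-f(\hat\alpha)^2+c\beta\hat\alpha-\frac c2\hat\alpha^2\Bigr].
\]
By convexity of $f$, the bracket is at least $\omega(\hat\alpha)+\omega'(\hat\alpha)(\beta-\hat\alpha)$, with equality at $\beta=\hat\alpha$. It remains to note that
\begin{equation}\label{eq:young}
 \varphi(\alpha)-c\alpha\hat\alpha+\omega(\hat\alpha)/\theta\ge\omega(\hat\alpha)/\theta-\varphi^*(c\hat\alpha)=\Gamma_{\theta,c}(\hat\alpha)/\theta\ge0.
\end{equation}

Now let $\alpha,\alpha'\ge0$. The power series of $\omega$ gives $\beta\omega'(\beta)\ge2\omega(\beta)\ge(1+(1-\theta)c)\beta^2$. So \eqref{eq:young} implies $\varphi(\alpha)\ge\omega(\hat\alpha)/\theta$, that is, $\varphi(\alpha)-\theta|g(\alpha)|^2\ge f(\hat\alpha)^2/(1+\theta)$. Therefore
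\[
 W(\alpha,\alpha')\ge c\alpha\alpha'-\theta^{-2}\bigl(2(1-\theta)f(\hat\alpha)f(\hat\alpha')+c\hat\alpha\hat\alpha'\bigr).
\]
Since $\theta c\le1$,
\[
 \theta^2c^2\alpha^2=\omega'(\hat\alpha)^2\ge2\bigl(1+(1-\theta)c\bigr)\omega(\hat\alpha)\ge c\bigl(2(1-\theta)f(\hat\alpha)^2+c\hat\alpha^2\bigr).
\]
The same holds for $\alpha'$, and Cauchy--Schwarz gives $W(\alpha,\alpha')\ge0$.
\end{proof}

Take $c=c_*$, average $W$ over the edges of $G$, and use that $P+\theta$ is positive semidefinite. This gives
\begin{equation}\label{eq:sharp}
 \av\varphi(\sigma)+\frac{c_*}2\ip\sigma{P\sigma}\ge0\qquad\text{for every }\sigma:V\to[-1,\infty).
\end{equation}

\subsection{Below the threshold}
Put $K_a(t)=t\ln(t/a)-t+a$. Whenever $a=\Lambda e^{-b}$, we have the identity
\begin{equation}\label{eq:center}
 \Phi(y)=a+\frac{b^2}2-\av K_a(y)-\frac12\ip{y-b}{P(y-b)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:order}(a)]
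Here $\lambda d=O(\ln^2k)$, so Lemma~\ref{lem:fine} applies. Both $c$ and $c_*-c$ are $\Omega(1)$. Write $y=c(1+\sigma)$. By~\eqref{eq:center} with $a=b=c$, and by~\eqref{eq:sharp},
\[
 \Phi(c)-\Phi(y)=c\Bigl(\av\varphi(\sigma)+\frac c2\ip\sigma{P\sigma}\Bigr)\ge c\Bigl(1-\frac c{c_*}\Bigr)\av\varphi(\sigma)=\Omega(\av\varphi(\sigma)).
\]
Hence $\E\av\varphi(\sigma)=O(\Lambda\zeta+\Lambda^3/D)=o(p)$. By Jensen's inequality, with high probability $\sigma$ has average $o(1)$ on $V$ and on every full star. Now apply~\eqref{eq:degrees}.
\end{proof}

\subsection{Above the threshold, with $\Lambda$ bounded}
Assume the hypotheses of (b). By~\eqref{eq:ends} and continuity, we may suppose that $(\theta,\Lambda)$ converges to a point with $\theta>0$ and $\Lambda>\Lambda_*(\theta)$.

We first record the shape of $\Gamma=\Gamma_{\theta,c}$ for arbitrary parameters. The function
\[
 e^{-c\beta}\Gamma''(\beta)=\frac{e^{-c\beta}}{1-\beta}+(1-\theta)ce^{-c\beta}-\theta c^2
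\]
is strictly convex and tends to $+\infty$ as $\beta\to1$. So $\Gamma'$ has at most three zeros, one of which is $0$. This has two consequences.
\begin{enumerate}
\item[(A)] If $c>c_*$, then $\Gamma$ has a unique minimizer on $[0,1]$, and it lies in $(0,1)$.
\item[(B)] If $\Gamma(\beta)=\Gamma'(\beta)=0$ for some $\beta\in(0,1)$, then $c$ is admissible and $\theta c<1$.
\end{enumerate}
For (B), Rolle's theorem places the third zero of $\Gamma'$ and both zeros of $\Gamma''$ in $(0,\beta)$. Hence $\Gamma''(0)>0$, and $0$ and $\beta$ are the minimizers.

For $a=ce^{c\beta}$ and $b=c(1-\beta)$, we have $a=\Lambda e^{-b}$, and direct substitution gives
\begin{gather}
 \Gamma'(\beta)=\ln(a/b)-\theta(a-b),\label{eq:crit}\\
 \min_{t\ge0}\Bigl[K_a(t)+\frac{(t-b)^2}2\Bigr]-\frac{K_a(b)}{1+\theta}=-\frac{c\,\Gamma(\beta)}{1+\theta},\label{eq:value}
\end{gather}
the minimum being attained at $t=c$. From now on $\beta$ is the minimizer in (A). It converges to a positive limit, so $a-b=\Omega(1)$. For $H\subseteq V$, let $y_H=b+(a-b)\1_H$, and put $\Phi_*=\Phi(y_{\cS_1})$.

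\begin{lemma}\label{lem:stable}
Let $y:V\to[0,\Lambda]$ and $\dd=\Phi_*-\Phi(y)$. Then $\dd\ge0$, and there is an $H\subseteq V$ with
\[
 \av(y-y_H)^2+\ed(H)+|\den(H)-p|=O(\dd).
\]
\end{lemma}
\begin{proof}
We lower $\theta$ until the star profile ties with a constant profile, and use Lemma~\ref{lem:cert} at that point.

\medskip\noindent\textbf{Finding the tie.}
Put $\bar a=\theta a$, $\bar b=\theta b$ and $l=\bar a-\bar b$. By~\eqref{eq:crit}, $\ln(\bar a/\bar b)=l$. The logarithmic mean of $\bar a$ and $\bar b$ is thus $1$, so $\bar a+\bar b>2$. Consequently
\begin{equation}\label{eq:mean}
 l^2-2K_{\bar a}(\bar b)=l(\bar a+\bar b-2)>0.
\end{equation}
For $0<\vartheta\le\theta$, let
\[
 \Theta(\vartheta)=\min_{t\ge0}\Bigl[K_{\bar a}(t)+\frac{(t-\bar b)^2}{2\vartheta}\Bigr]-\frac{K_{\bar a}(\bar b)}{1+\vartheta}.
\]
This is $\vartheta$ times the left side of~\eqref{eq:value}, evaluated at $(\vartheta,\bar a/\vartheta,\bar b/\vartheta)$ in place of $(\theta,a,b)$. So $\Theta(\theta)>0$. Taking $t=\bar b+\vartheta l$ gives $\Theta(\vartheta)\le\vartheta(K_{\bar a}(\bar b)-l^2/2)+O(\vartheta^2)$, which is negative for small $\vartheta$. Choose $\theta_0\in(0,\theta)$ with $\Theta(\theta_0)=0$.

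Since $\bar a>\bar b$, there are $c_0>0$ and $\beta_0\in(0,1)$ with
\[
 \bar a=\theta_0c_0(1+\alpha_0),\qquad \bar b=\theta_0c_0(1-\beta_0),\qquad 1+\alpha_0=e^{c_0\beta_0}.
\]
Namely, $c_0$ solves $c_0e^{c_0}=(\bar a/\theta_0)e^{\bar b/\theta_0}$. By~\eqref{eq:crit} and~\eqref{eq:value}, $\Gamma_{\theta_0,c_0}$ and its derivative vanish at $\beta_0$. By (B), $c_0$ is admissible for $\theta_0$, and $\theta_0c_0<1$. Along a subsequence all these parameters converge, and the same argument applies to their limits. So all the strict inequalities above hold uniformly in $k$.

\medskip\noindent\textbf{Decomposing the deficit.}
Let $f,g,W$ be as in Lemma~\ref{lem:cert} for $(\theta_0,c_0)$. The vanishing of $\Gamma_{\theta_0,c_0}$ and its derivative gives $\hat\alpha_0=\beta_0$ and $W(\alpha_0,-\beta_0)=0$. Also $W(-\beta_0,-\beta_0)=0$ and $g(-\beta_0)=-\theta_0g(\alpha_0)$. Put
\[
 E(\sigma)=W(\sigma,-\beta_0),\qquad G(\sigma)=g(\sigma)-g(-\beta_0),\qquad G_0=G(\alpha_0).
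\]
Taking a mixed difference of $W$, and completing the square in $E$, we obtain
\begin{align}
 c_0(\sigma+\beta_0)(\sigma'+\beta_0)&=W(\sigma,\sigma')-E(\sigma)-E(\sigma')+2G(\sigma)\cdot G(\sigma'),\label{eq:mixed}\\
 K_{1+\alpha_0}(1+\sigma)&=E(\sigma)+\theta_0|G(\sigma)-G_0|^2.\label{eq:square}
\end{align}
Define $\sigma:V\to[-1,\infty)$ by $\theta y=\theta_0c_0(1+\sigma)$. By~\eqref{eq:center},
\[
 \frac{\theta\dd}{\theta_0c_0}=\av K_{1+\alpha_0}(1+\sigma)+\frac{\theta_0c_0}{2\theta}\ip{\sigma+\beta_0}{P(\sigma+\beta_0)}-\frac{K_{1+\alpha_0}(1-\beta_0)}{1+\theta}.
\]
Substitute \eqref{eq:mixed} and \eqref{eq:square}, noting that $K_{1+\alpha_0}(1-\beta_0)=\theta_0|G_0|^2$. Writing $\overline W$ for the average of $W(\sigma_u,\sigma_v)$ over edges, we get
\[
 \frac{\theta\dd}{\theta_0c_0}=\Bigl(1-\frac{\theta_0}\theta\Bigr)\av E(\sigma)+\frac{\theta_0}{2\theta}\overline W+\frac{\theta_0}\theta\ip{G(\sigma)-pG_0}{(P+\theta)(G(\sigma)-pG_0)}.
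\]
The three terms are nonnegative. So $\dd\ge0$, and each of $\av E(\sigma)$, $\overline W$ and the last inner product is $O(\dd)$.

\medskip\noindent\textbf{Stability.}
Let $H=\{\sigma>0\}$. We have $f'\ge f'(0)=\sqrt{(1-\theta_0c_0)/2}=\Omega(1)$. So \eqref{eq:slack} shows that $|\sigma+\beta_0|^2+|G(\sigma)|^2=O(E(\sigma))$ off $H$, and that $|G(\sigma)-G_0|^2=O(E(\sigma))$ on $H$. As $\sigma$ is bounded, \eqref{eq:square} then gives $|\sigma-\alpha_0|^2=O(E(\sigma))$ on $H$. Therefore
\[
 \av(y-y_H)^2+\av|G(\sigma)-G_0\1_H|^2=O(\dd).
\]
By~\eqref{eq:mixed} and~\eqref{eq:mean}, $W(\alpha_0,\alpha_0)=(l^2-2K_{\bar a}(\bar b))/(\theta_0^2c_0)=\Omega(1)$. So, again by~\eqref{eq:mixed}, every edge $uv$ inside $H$ has $W(\sigma_u,\sigma_v)+E(\sigma_u)+E(\sigma_v)=\Omega(1)$. Hence $\ed(H)=O(\dd)$. Finally, the triangle inequality gives $\ip{\1_H-p}{(P+\theta)(\1_H-p)}=O(\dd)$. By~\eqref{eq:hoffman}, $|\den(H)-p|=O(\dd)$.
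\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}(b)]
Let $y$ be given by Lemma~\ref{lem:fine}, and let $\dd$ and $H$ be as in Lemma~\ref{lem:stable}. The value of $D(\Phi-\Phi_1)$ at $y_H$ is an affine function of $\den(H)$ and $\ed(H)$, with bounded coefficients. So its values at $y$ and at $y_{\cS_1}$ differ by $O(\sqrt\dd)$. Hence
\[
 \max\Phi_1-\Phi_1(y)\ge\dd-O(\sqrt\dd/D)\ge\dd/2-O(D^{-2}).
\]
It follows that $\E\dd=O(k^{-5/4})$, so $\dd=o(r/n)$ with high probability. By Lemma~\ref{lem:DT}(i), $\av|y-y_{\cS_i}|=o(1)$ for some $i$. Now apply~\eqref{eq:degrees}.
\end{proof}

\subsection{Above the threshold, with $\Lambda$ unbounded}
\begin{proof}[Proof of Theorem~\ref{thm:order}(c)]
Suppose first that $\lambda d\ge(\ln k)^3$. Lemma~\ref{lem:global} gives $\dv(\cX)\le\xi\bl M$ with high probability. As in~\eqref{eq:small}, the families with at most $\bl M/k$ members have weight at most $(1+\lambda)^{M/2}$, so the result follows.

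Otherwise, let $y$ be given by Lemma~\ref{lem:fine}, and put $z=y/\Lambda$ and $\psi(z)=z\ln(e/z)$. By~\eqref{eq:degrees}, it suffices to show that with high probability $\av z=\Omega(p)$ and $\av(z\1_{V\setminus\cS_i})=o(p)$ for some $i$.

\medskip\noindent\textbf{Case 1: $\theta=\Omega(1)$.}
The quantity $\Phi_1(y)/\Lambda$ is the average over edges of $j(z_u,z_v)$, where
\[
 j(s,t)=\frac{\psi(s)+\psi(t)}2-\frac\lambda4(s^2+t^2)-\frac\Lambda2st-\1_{r=1}\frac{\lambda\Lambda}4st(s+t).
\]
Let $\tau=\Lambda^{-1/3}$. If $s,t\le\tau$, then $j\le\psi(\tau)=o(1)$. If $s,t>\tau$, then $j\le1-\Lambda^{1/3}/2$. So the maximum of $j$ on $[0,1]^2$ is $j_*=1/2+o(1)$, and it is attained at a point with $s_*=1-o(1)$ and $t_*=O(1/\Lambda)$. The profile equal to $s_*$ on a full star and to $t_*$ elsewhere shows that
\[
 \max\Phi_1/\Lambda\ge2pj_*+(1-2p)j(t_*,t_*)\ge2pj_*-o(r/n).
\]
Let $H=\{z>\tau\}$. Sorting the edges by their number of ends in $H$, we get
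\[
 \frac{\max\Phi_1-\Phi_1(y)}\Lambda\ge2\bigl(p-\den(H)\bigr)\bigl(j_*-\psi(\tau)\bigr)+\frac{\Lambda^{1/3}}3\ed(H)-o(r/n).
\]
With high probability the left side is $o(r/n)$. Since $\den(H)-p\le\ed(H)/\theta$ by~\eqref{eq:hoffman}, we deduce that $|\den(H)-p|+\ed(H)=o(r/n)$. Lemma~\ref{lem:DT}(i) and $z\le\tau+\1_H$ give the required star. Also $\psi(\av z)\ge\Phi_1(y)/\Lambda\ge p-o(1)$, so $\av z=\Omega(1)$.

\medskip\noindent\textbf{Case 2: $\theta\to0$.}
By~\eqref{eq:ends}, $\lambda d\ge\frac12\ln^2(1/\theta)$. Since $\Phi(\Lambda\1_{\cS_1})=p\Lambda$, with high probability $\Phi(y)/\Lambda\ge p-o(p)$. Put
\[
 \tau=1/(\lambda d),\qquad z'=z\1_{z>\tau},\qquad z''=z-z',\qquad \chi=\psi(z').
\]
As $\chi\le z'\ln(e\lambda d)$, we have $\frac\Lambda2\ip{z'}{Pz'}\ge\frac2\theta\ip\chi{P\chi}$. Hence
\begin{equation}\label{eq:split}
 p-o(p)\le p-\dd(\chi)+\Phi(\Lambda z'')/\Lambda-\Lambda\ip{z''}{Pz'}.
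\end{equation}
The function $y''=\Lambda z''$ is at most $1/\theta$. So if $m=\av y''$, then $\ip{y''}{Py''}\ge m^2-\theta\av(y'')^2\ge m^2-m$. By concavity and~\eqref{eq:ends},
\[
 \Phi(y'')\le m\ln\frac{e\Lambda}m-\frac{m^2-m}2\le(1+o(1))\frac{\ln^2\Lambda}2\le(1+o(1))\frac{p\Lambda}{1+\eps}.
\]
Now \eqref{eq:split} forces $\av\chi\ge p-\dd(\chi)\ge\eps p/2$. So $m'=\av z'$ is $\Omega(p/\ln(\lambda d))$, and $\Lambda m'/\ln(1/\theta)\to\infty$.

The variance of $Pz'$ is at most $\theta^2m'$. Therefore the set $V_0=\{Pz'<m'/2\}$ has density $O(p\ln(\lambda d))$. Using $\psi(z)-tz\le e^{-t}$, the last two terms of~\eqref{eq:split} sum to at most
\[
 \den(V_0)\psi(\tau)+e^{-\Lambda m'/4}-\frac{\Lambda m'}4\av(z''\1_{V\setminus V_0})=o(p)-\frac{\Lambda m'}4\av(z''\1_{V\setminus V_0}).
\]
It follows that $\dd(\chi)=o(p)$ and $\av z''\le o(p)+\tau\den(V_0)=o(p)$. Since $z\le\chi+z''$, Lemma~\ref{lem:DT}(ii) gives the required star. It also shows that $\{\chi>1/2\}$ has density $p-o(p)$, so $\av z=\Omega(p)$.
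\end{proof}

\section{Concluding remarks}
Several questions remain. We have not studied the window $\lambda D=(1+o(1))\Lambda_*(\theta)$, nor the range $n\ge k^{2-o(1)}$, in part of which Theorem~\ref{thm:trivial} fails.

Between the two thresholds we determine $Z$ up to a factor $1+o(1)$ only in the ranges of Theorems~\ref{thm:trivial} and~\ref{thm:expansion}. It would be interesting to know how far below $d\ln(1+\lambda)=\Theta(k)$ the cluster expansion continues to converge. For $n=2k+1$, does it converge for $\lambda\ge(\ln k)^C/k$?

\end{document}
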